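\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}

\title[Complete exceptional surgeries via essential annuli]{Complete exceptional surgeries on two-bridge links: a correction and a proof by essential annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ichihara, Jong and Masai gave tables meant to contain every complete exceptional surgery on a hyperbolic two-bridge link. We show that the tables miss some surgeries, and we prove the statement with these added. The proof studies essential annuli in a genus two Heegaard splitting. It needs neither branched surfaces nor a new computer search.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Dehn surgery} on a link $L=K_1\cup K_2$ in $S^3$ replaces neighborhoods of the components by solid tori in which given slopes $\gamma_1,\gamma_2$ bound disks. We write $L(\gamma_1,\gamma_2)$ for the result, and $L(\gamma_1,\emptyset)$ if the second boundary torus is left unfilled. By Thurston \cite{Th}, most surgeries on a hyperbolic link are hyperbolic, and the others are called \emph{exceptional}. An exceptional surgery $L(\gamma_1,\gamma_2)$ is \emph{complete} if $L(\gamma_1,\emptyset)$ and $L(\emptyset,\gamma_2)$ are both hyperbolic.

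For two-bridge links, laminar surgeries were studied in \cite{Wu}, reducible ones in \cite{GHS}, surgeries on one component in \cite{I}, and L-space surgeries in \cite{SZ}. Ichihara, Jong and Masai \cite[Theorem 1.1]{IJM} state that every complete exceptional surgery occurs in their Tables 1--6. They reduce to seven families by Delman's branched surfaces and then search these families by computer.

We keep their conventions. Thus $L_{p/q}=L_{[c_1,\dots,c_k]}$ is the two-bridge link of
\[ p/q=[c_1,\dots,c_k]=1/(c_1-1/(c_2-\dots-1/c_k)), \]
and adding $2$ to $c_j$ is $(-1)$-surgery on the $j$-th crossing circle. Links with slopes are \emph{equivalent} if they differ by isotopy, exchange of the components, and mirror image.

\emph{The theorem of \cite{IJM} is false as printed.} The link $L_{[3,2,3]}$ has linking number $\pm2$, and $(+1)$-surgery on one component turns the other into the figure-eight knot. So its $(1,8)$-surgery is the toroidal $4$-surgery on that knot. We check in Section~\ref{sec:chain} that this surgery is complete. But $|\gamma_1-\gamma_2|\le5$ throughout the tables of \cite{IJM}. We therefore prove the following corrected statement.

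\begin{theorem}\label{thm:main}
Every complete exceptional surgery on a hyperbolic two-bridge link is equivalent to one in Table~\ref{tab:old} or Table~\ref{tab:new} of Section~\ref{sec:chain}. All the surgeries in Table~\ref{tab:new} are complete exceptional surgeries.
\end{theorem}

Table~\ref{tab:old} consists of entries from \cite{IJM}, and Table~\ref{tab:new} is the correction.

Our starting point is due to Hempel \cite{He} and Thompson \cite{Tho}: an irreducible genus two splitting of a non-hyperbolic manifold has essential annuli on its two sides with a common boundary curve. We look at the arcs of this curve on the bridge sphere. Whitehead's wave argument \cite{Wh} determines their slopes, and their twisting then determines $\gamma_1$ and $\gamma_2$. Studying surfaces through such arcs goes back to \cite{FH}, and bounding bridge distance in this way is in the spirit of \cite{BS}. The links $L_{[2m+1,2n-1]}$, and three slopes on $L_{[3,2,2l-1]}$, are treated instead by the published lists of fillings of two small chain links \cite{MP,MPR}. The proofs of those lists used a computer.

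Section~\ref{sec:annuli} derives the constraints from annuli (Theorem~\ref{thm:key}). Section~\ref{sec:chain} treats the remaining cases and proves Theorem~\ref{thm:main}. An elementary lemma on continued fractions is left to the Appendix.

\section{Constraints from essential annuli}\label{sec:annuli}

Let $L=L_{p/q}$ be hyperbolic, and let $d$ be the distance from $1/0$ to $p/q$ in the Farey graph. An expansion with $k$ terms is a path with $k+1$ edges. We have $d\ge3$, since $L$ is not a torus link. As $L(1/0,\emptyset)$ is a solid torus, we assume $\gamma_i\in\mathbb Q$. We put $Y=L(\gamma_1,\gamma_2)$. When $L$ is written as $L_{[2m,b,2l]}$, we put
\[\alpha_i=\gamma_i-m-l.\]

\begin{theorem}\label{thm:key}
If $d\ge4$ and $Y$ is not hyperbolic, then $d=4$ and, up to equivalence, one of the following holds.
\begin{enumerate}
\item[(a)] $L=L_{[2m,b,2l]}$ with $|b|\ge2$, and $\gamma_1$ is the sum of those of $m,l$ that have absolute value at least $2$. Here $L(\gamma_1,\emptyset)$ is not hyperbolic.
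\item[(b-1)] $L=L_{[2,b,2l]}$ and $\gamma_1=\gamma_2=l\pm1$.
\item[(b-2)] $L=L_{[2,b,2]}$, and the $\gamma_i$ are integers with $0<\gamma_1\gamma_2\le4$.
\item[(b-3)] $L=L_{[2m+1,2n,2l-1]}$ and $(\gamma_1,\gamma_2)=(s-j,s+j)$, where $s=m+n+l$ and $j\in\{0,1,2\}$.
\item[(c-1)] $L=L_{[2m,-2,2l]}$, and the $\alpha_i$ are non-negative integers with $\alpha_1+\alpha_2\le4$.
\item[(c-2)] $L=L_{[2,-2,2l]}$, $\alpha_1\in\{-1,0,1\}$, and $\alpha_2\ge\alpha_1$ is an integer.
\end{enumerate}
In {\rm(c-1)} and {\rm(c-2)} we have $m,l\ne0,-1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:key}}

We deduce the theorem from four statements, which are proved afterwards.

The bridge sphere meets the link exterior in a four-holed sphere $P$. It splits the exterior into the exteriors $E_-$ and $E_+$ of trivial tangles of slopes $1/0$ and $p/q$. Let $H_-=E_-$, and let $H_+$ be the union of $E_+$ and the two filling solid tori. Both are genus two handlebodies, because meridians form a basis of $\pi_1(E_\pm)$. Their common boundary is $\Sigma=P\cup A_1\cup A_2$, where $A_i$ is an annulus whose core $\mu_i$ is a meridian of $K_i$.

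An essential arc in $P$ is a \emph{seam} if it joins two holes, and a \emph{loop} otherwise. A loop runs along a seam and back, and we give it the slope of that seam. A seam is \emph{odd} or \emph{even} according to the denominator of its slope. The odd seams are those that join $A_1$ to $A_2$. The \emph{strands} of a curve in $\Sigma$ are its arcs in $A_1$ and $A_2$. If $d=4$, a \emph{middle vertex} is a slope at distance $2$ from both $1/0$ and $p/q$.

A \emph{cycle} is a finite cyclic sequence of essential annuli, lying alternately in $H_-$ and $H_+$, such that each ends at the curve where the next begins, up to isotopy in $\Sigma$.

\begin{proposition}\label{prop:cycle}
If $d\ge4$ and $Y$ is not hyperbolic, then a cycle exists and $d=4$. Each curve of a cycle is $\mu_1$ or $\mu_2$, or meets $P$ in seams whose slopes are middle vertices. Some curve is of the latter kind.
\end{proposition}

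\begin{lemma}\label{lem:cf}
If $d=4$, then up to equivalence one of the following holds.
\begin{enumerate}
\item[(i)] $p/q=[2m,b,2l]$ with $m,l\ne0$ and $|b|\ge2$. The only middle vertex is $1/(2m)$.
\item[(ii)] $p/q=[2m+1,2n,2l-1]$ with $|2m+1|,|2l-1|\ge3$. The only middle vertex is $1/(2m+1)$.
\item[(iii)] $p/q=[2m,-2,2l]=[2m+1,2,2l+1]$ with $m,l\ne0,-1$. The middle vertices are $1/(2m)$ and $1/(2m+1)$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:even}
If a cycle contains no odd seam, then {\rm(a)}, {\rm(b-1)} or {\rm(b-2)} holds.
\end{proposition}

\begin{proposition}\label{prop:odd}
If a cycle contains an odd seam, then {\rm(b-3)}, {\rm(c-1)} or {\rm(c-2)} holds.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Proposition~\ref{prop:cycle} gives $d=4$ and a cycle. Normalize $p/q$ by Lemma~\ref{lem:cf}, and apply Proposition~\ref{prop:even} or~\ref{prop:odd}.
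\end{proof}

\subsection{Cycles of annuli}

We use three standard facts about a genus two handlebody and its boundary.
\begin{itemize}
\item An essential annulus is boundary compressible. So its boundary curves miss an essential disk and represent powers of a primitive element.
\item If these two curves are parallel, they represent a proper power.
\item The hyperelliptic involution $\tau$ preserves every simple closed curve up to isotopy, and reverses the non-separating ones.
\end{itemize}

Let $D_i\subset H_-$ be the disk bounded by a seam of slope $1/0$ and a spanning arc of $A_i$. In $H_+$, the corresponding disk is a meridian disk of the $i$-th filling solid torus, together with $q_i$ parallel copies of such a disk in $E_+$. Here $q_i$ is the denominator of $\gamma_i$. In either handlebody, $x,y$ denotes the basis dual to the two disks.

\begin{lemma}\label{lem:wave}
Suppose that a curve $c\subset\Sigma$ misses an essential disk of $H_-$. Then the slopes of its seams are within distance $2$ of $1/0$. The slopes of its loops are within distance $1$, and so is the slope of $c$ if it is a non-peripheral curve in $P$. The same holds for $H_+$ and $p/q$.
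\end{lemma}

\begin{proof}
Make all curves geodesic. A seam of slope $h/k$ crosses $\partial D_1$ and $\partial D_2$ alternately, with signs $(-1)^{\lfloor jh/k\rfloor}$ for $0<j<k$, as in the usual presentation of a two-bridge group. Its slope is within distance $2$ of $1/0$ exactly when $k\le1$ or $h\equiv\pm1\pmod k$. Otherwise it has two consecutive crossings of equal sign, and two of opposite sign. The same is true of a loop or closed curve with $k\ge2$, at the place where it turns around a hole.

So suppose that $c$ has both kinds of consecutive crossings. Cut $\Sigma$ along $\partial D_1\cup\partial D_2$ to get a sphere with holes $D_1^\pm,D_2^\pm$. Since $\tau$ exchanges $D_i^+$ and $D_i^-$, the curve $c$ joins $D_1^\pm$ to $D_2^\pm$ in all four ways. These arcs form a circuit through the four holes. The boundary of an essential disk either lies in the four-holed sphere or contains an essential arc from a hole to itself. In both cases it meets the circuit, a contradiction. The proof for $H_+$ is the same.
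\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Let $c\ne\mu_1,\mu_2$ miss an essential disk on each side. By Lemma~\ref{lem:wave}, $d=4$ and $c$ meets $P$ in seams whose slopes are middle vertices. Let $\Omega$ be the annulus obtained by cutting $P$ along the two seams of slope $0$. By Lemma~\ref{lem:cf}, each seam of $c$ crosses $\Omega$, and each strand leads back from one side of $\Omega$ to the other. So $c$ crosses each $\mu_i$ in one direction only, and is non-separating.

A reducible genus two splitting has a separating curve that bounds disks on both sides. Hence $\Sigma$ is irreducible, and so strongly irreducible. By the theorems of Haken, Waldhausen and Bonahon--Otal, $Y$ is irreducible and is neither $S^3$ nor a lens space. By geometrization, $Y$ is toroidal or is Seifert fibered over $S^2$ with three exceptional fibers.

An essential torus can be isotoped to meet $H_\pm$ in essential annuli \cite[Lemma 3.6]{He}, and these form a cycle. In the Seifert case, $\Sigma$ is vertical or horizontal \cite{MS}; see \cite[Section 3]{He} for the definitions. If it is vertical, it contains a regular fiber that is a proper power in both handlebodies. Two copies of this fiber bound an essential annulus on each side. If it is horizontal, it consists of two pages of a genus one open book with periodic monodromy. Then the orbit of a non-separating curve in a page sweeps out a cycle.

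Every curve of a cycle misses an essential disk on each side, so the first paragraph applies to it. Finally, $\mu_1,\mu_2$ form a basis of $\pi_1(H_-)$, so an essential annulus in $H_-$ has some other boundary curve.
\end{proof}

\subsection{Cycles without odd seams}\label{sub:even}

Let $C_1,C_3$ be the first and third crossing circles of $L_{[2m,b,2l]}$. After untwisting, $K_1,C_1,K_2,C_3$ form a closed chain with $b$ half twists. The manifold $Y$ is the surgery on this chain with coefficients
\[ \alpha_1,\ -1/m,\ \alpha_2,\ -1/l . \]
The curve $C\subset P$ of slope $1/(2m)$ is the axis of the chain. It cuts $\Sigma$ into once-punctured tori $F_1\supset A_1$ and $F_2\supset A_2$.

We recall the standard description of the complement of a chain and its axis, which is a cyclic cover of the Whitehead link complement (see \cite{NR}). It is a once-punctured torus bundle with one curve removed for each component. The curves lie in distinct fibers, in the cyclic order of the chain. Consecutive curves meet once in projection, and the fiber framing of each is its meridian. Here $F_i$ is a fiber next to $K_i$. An integral coefficient $\alpha$ acts by $\alpha$ Dehn twists. With suitable orientations, the class $w$ of its curve and the classes $w_\pm$ of its two neighbors satisfy
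\begin{equation}\label{eq:rec} w_-+w_+=\alpha w. \end{equation}
For $\alpha=0$, this is seen from the twice-punctured disk that spans the component.

\begin{proof}[Proof of Proposition~\ref{prop:even}]
We are in case (i) or (iii), and all curves of the cycle lie in $F_1\cup F_2$. Cut $Y-C$ along fibers into four blocks, one for each component. The fibers are incompressible, so we may assume that they cut the annuli of the cycle into essential annuli.

Call a component \emph{heavy} if its coefficient is not an integer. The block of any other component is a product, in which the annuli are vertical. A heavy block is obtained by gluing a solid torus to (pair of pants)$\times I$ along two vertical annuli, each winding at least twice around the solid torus. An essential disk of the solid torus meets these two annuli at least four times. So an essential annulus in the block cannot cross them in spanning arcs, and its boundary curves are parallel to the heavy curve.

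Suppose that no component is heavy. Then $|m|=|l|=1$, and $L$ has the form $L_{[2,b',2]}$ by \eqref{eq:flip}. Blow down $C_1$ and $C_3$. By \eqref{eq:rec}, $Y-C$ is a bundle whose monodromy has trace $\pm(\gamma_1\gamma_2-2)$. The cycle gives a periodic slope, so $0\le\gamma_1\gamma_2\le4$. This is (a) or (b-2).

Otherwise follow the cycle in both directions from one of its curves, until we reach a heavy block each way. We find two consecutive heavy components, possibly equal, whose curves are parallel. Between them lie one, two or three integral coefficients, since adjacent curves are not parallel. By \eqref{eq:rec} they satisfy, respectively,
\[ \alpha=0,\qquad \alpha\alpha'=1,\qquad \alpha\alpha'\alpha''=\alpha+\alpha''. \]
Up to symmetry there are four possibilities for the components in between.
\begin{itemize}
\item $K_1$. Then $|m|,|l|\ge2$ and $\gamma_1=m+l$.
\item $K_1,C_1$. Then $|m|=1<|l|$ and $\alpha_1=-m$, so $\gamma_1=l$.
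\item $C_3,K_1,C_1$. Then $|m|=|l|=1$ and $\gamma_1=0$.
\item $K_1,C_1,K_2$. Then $|m|=1$ and $(m\alpha_1+1)(m\alpha_2+1)=1$, so $\gamma_1=\gamma_2=l\pm1$.
\end{itemize}
The last case is (b-1), by \eqref{eq:flip}. The first three are (a), and it remains to see that $L(\gamma_1,\emptyset)$ is not hyperbolic in them.

In the first case, a handle slide over $K_1$ splits this manifold along an incompressible torus. One side is a Seifert space over the disk with cone orders $|m|,|l|$. The other is the exterior of the two-component chain with $b\neq0$ half twists, which is non-split. In the other two cases, blow down the integral $C_j$. Then $K_1$ has coefficient $0$ and spans a twice-punctured disk, which caps off to an annulus. In the second case this annulus shows that the meridian of $K_2$ is an $l$-th power. In the third it is a non-separating annulus. Neither can occur in a hyperbolic manifold.
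\end{proof}

\subsection{Cycles with odd seams}

We begin with a general property of annuli.

\begin{lemma}\label{lem:seg}
Let $D$ be a non-separating disk in a genus two handlebody, and let $U$ be the solid torus obtained by cutting along $D$. Let $\A$ be an essential annulus, with its boundary curves oriented in parallel. Suppose that $\partial\A$ meets $\partial D$ and always crosses it in the same direction. Call the arcs of $\partial\A-\partial D$ \emph{segments}. Then either all segments are parallel, or two of them, joined across the two copies of $D$, form a meridian of $U$.
\end{lemma}

\begin{proof}
Remove the circles of $\A\cap D$. By the hypothesis on directions, the remaining arcs span $\A$, and so they cut it into rectangles. Suppose that no rectangle is a meridian disk of $U$.

Take an arc that is outermost in $D$, cutting off a disk $\delta$. The boundary of the rectangle following this arc bounds a disk $\Delta\subset\partial U$. In the initial copy of $D$, the disk $\Delta$ contains either $\delta$ or its complement. If it contains the complement, then it contains all segments, and they are parallel. If it contains $\delta$, then it contains no other segment, and it ends in another outermost disk. We repeat the argument with that disk. If this continues all the way around $\A$, then either $\A\cap D$ is a single arc and the two segments are parallel, or $\A$ is boundary parallel.
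\end{proof}

Now let a curve $c$ of the cycle contain an odd seam. We are in case (ii) or (iii), so $m\ne0,-1$. We describe $H_-$. Turning the link upside down gives the same description of $E_+$.

\subsubsection*{The picture}
Let $D$ be the band sum of $D_1$ and $D_2$ bounded by the two seams of slope $0$ and a spanning arc of each $A_i$. Cut $H_-$ along $D$ to get a solid torus $U$. Its boundary consists of $\Omega$ and an annulus $\Omega'$. The latter is made of four squares, in which the two copies of $D$ alternate with $A_1$ and $A_2$.

In the universal cover of $\partial U$, draw the lifts of $\Omega$ and $\Omega'$ as alternating vertical strips of period $1$, so that meridians of $U$ are horizontal. The copies of $D$ become \emph{obstacles} centered at heights in $\frac12\mathbb Z$. The $A_i$ become the \emph{channels} between them. The curves $\partial D_i$ are the horizontal lines through the middles of the channels. A seam of slope $1/k$ leads from a channel to the channel $k/2$ higher in the next copy of $\Omega'$. Thus even seams rise by $m$, and odd seams rise by $m+\frac12$.

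Orient curves from left to right. A strand may run into the upper wall of its channel and reappear at the lower wall, or the reverse. Let $\kappa$ be the number of times it does so, counted positively upwards. Upward strands in $A_1$ and in $A_2$ cross $D$ in opposite directions. An end of a strand is odd or even according to the adjacent seam. Since $\tau$ rotates the picture by $\pi$, statements about initial ends of strands also hold for terminal ends.

\subsubsection*{Words}
Let $\varepsilon$ be the sign of $m$. A seam spells a non-empty alternating word in $x^\varepsilon$ and $y^\varepsilon$, and an odd seam uses both letters. A strand spells $x^{\kappa+\varepsilon}$ in $A_1$ and $y^{\kappa+\varepsilon}$ in $A_2$. The letters on either side of a strand belong to the other generator. So every curve spells a cyclically reduced word. We use the following form of Nielsen's theorem \cite{CMZ}.
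\begin{quote}
(N) If a cyclically reduced word involving $x$ and $y$ is a power of a primitive element, then each generator occurs with one sign only, and one of them occurs only with exponent $\pm1$.
\end{quote}

Let $\A\subset H_-$ be an annulus of the cycle with $c\subset\partial\A$. Oriented in parallel, its boundary curves spell the same cyclic word, which is positive in $x^\varepsilon,y^\varepsilon$ by (N). The second curve misses $c$, so it is not $\mu_i$ and contains a seam. Hence it also runs from left to right. Suppose that $y$ is the generator with exponents $\pm1$. A strand in $A_1$ cannot spell the empty word, as two letters $y$ would then be adjacent. Allowing for the other choice of generator, we get
\begin{equation}\label{eq:sign}
\varepsilon\kappa\in\{-1,0\}\ \text{on one of }A_1,A_2,\qquad \varepsilon\kappa\ge0\ \text{on the other.}
\end{equation}
In particular, $\partial\A$ crosses $D$ in one direction only.

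\begin{lemma}\label{lem:int}
The slopes $\gamma_1,\gamma_2$ are integers.
\end{lemma}

\begin{proof}
Suppose that $q_1\ge2$, and take the annulus of the cycle in $H_+$ that ends at $c$. The letters of a seam are now $x^{\pm q_1}$ and $y^{\pm q_2}$, and a strand in $A_i$ spells some power of the corresponding generator. As above, the word is cyclically reduced and both boundary curves run from left to right. An odd seam contributes $x^{\pm q_1}$, so by (N) all exponents of $y$ are $1$, or all are $-1$.

Apply Lemma~\ref{lem:seg} to the disk dual to $y$. A meridian of the resulting solid torus has algebraic intersection $\pm q_1$ with $\mu_1$. Each segment crosses $\mu_1$ at most once, always in the same direction. So no two segments form a meridian, and all are parallel. But some segments cross $\mu_1$, while the segment containing a letter $x$ of an odd seam does not.
\end{proof}

Hence $H_+\cong E_+$, and what follows applies to both sides. Call $\A$ \emph{special} if some strand of $\partial\A$ with an even end has $\kappa<0$.

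\begin{lemma}\label{lem:twist}
\begin{enumerate}
\item If $\A$ is special, then $m=1$. On one $A_i$ we have $\kappa\in\{-1,0\}$, with $\kappa=-1$ for all strands having an odd end. On the other we have $\kappa\ge0$.
\item If $\A$ is not special, then $|\kappa|\le1$. Either $\kappa\equiv0$, or the value $1$ is taken on one $A_i$ and $-1$ on the other. If a strand with an odd end has $\kappa=1$, then $\kappa\neq0$ on all strands.
\end{enumerate}
\end{lemma}

\begin{proof}
In each channel the odd seams arrive below the even ones, and the strands with $\kappa<0$ are the lowest to arrive. Together with \eqref{eq:sign}, this proves (1) once we know that $m=1$.

We may assume that $\partial\A$ meets $D$, and that segments end at obstacles of integral height. They arrive from below if $\kappa>0$, and from above if $\kappa<0$.

Suppose that two segments form a meridian. They lift to arcs $\sigma,\sigma'$ from a common obstacle to obstacles of the same height $h$, with $\sigma'$ ending one copy of $\Omega'$ further to the right. The arc $\sigma'$ is trapped between the vertical translates $\sigma\pm1$. So its last seam starts in a channel of height between $h-\frac34$ and $h+\frac34$, and ends in a channel of height $h\pm\frac14$. This seam rises by at most $1$ in absolute value. Since $m\ne0,-1$, it is an even seam from $h-\frac34$ to $h+\frac14$, and $m=1$. Thus $\A$ is special with $m=1$.

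Otherwise all segments are parallel, by Lemma~\ref{lem:seg}. They then contain the same positive number of seams, so $|\kappa|\le1$. Suppose that they all cross $D$ in the same $A_i$. Parallelism and the gluing along $D$ both preserve their vertical order, so each segment closes up by itself. Then $\partial\A$ consists of two parallel primitive curves, which is impossible. So both values $\pm1$ occur. In particular, some segment arrives at height $h$ from above, along an odd seam starting at height $h-m-\frac14$.

A segment arriving from above along an even seam would start that seam at height $h-m+\frac14$. The obstacle at height $h-m$ would lie between these two parallel segments. This is impossible, since segments do not start at integral heights. So $\A$ is not special.

A segment arriving from below along an odd seam starts that seam at height $h-m-\frac34$. The obstacle at height $h-m-\frac12$ lies between it and the first segment, so both must start there. Then every segment contains exactly one seam, and $\kappa\ne0$ on all strands.
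\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
Each strand has twisting numbers $\kappa^-$ and $\kappa^+$, for $H_-$ and $H_+$. Changing $\gamma_i$ by one changes $\kappa^+$ by one on $A_i$. So there is exactly one slope on $K_i$ for which a strand with two odd ends can have $\kappa^-=\kappa^+=0$.

For $[c_1,c_2,c_3]$ with $c_1,c_3$ odd, this slope is $s=(c_1+c_2+c_3)/2$. Indeed, adding $2$ to $c_j$ is a full twist about a circle linking $K_i$ once, which adds $1$ to both numbers. Their difference is therefore constant, and it changes sign under mirror image. For a strand with two even ends in $L_{[2m,b,2l]}$, the same argument gives the slope $m+l$, because $C$ has linking number $0$ with $K_i$.

\smallskip
\emph{Case} (ii). We have $\gamma_i=s\pm\kappa^-\pm\kappa^+$, with signs independent of $i$. All seams are odd. So by Lemma~\ref{lem:twist}(2), on each side the values of $\kappa$ on $(A_1,A_2)$ are $(0,0)$, $(1,-1)$ or $(-1,1)$. This gives (b-3).

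\smallskip
\emph{Case} (iii). Let $\nu$ be the number of odd ends of a strand in $A_i$. We claim that
\begin{equation}\label{eq:main}
\alpha_i=\nu+\kappa^-+\kappa^+ .
\end{equation}
Around a hole, the even and odd seams alternate with the seams of the two disks $D$, one for each side. Sliding an even end across the seam of the lower disk makes it odd, decreases $\kappa^-$ by one, and leaves $\kappa^+$ unchanged. The upper disk behaves symmetrically. So the right side of \eqref{eq:main} is the same for all strands in $A_i$. It equals $0$ for $\gamma_i=m+l$, and $2$ for $\gamma_i=s=m+l+2$. This proves the claim.

Suppose that neither annulus at $c$ is special. Choose a strand of $c$ with an odd end in each $A_i$. If it has $\nu=1$, then $\kappa^\pm\ge0$. If it has $\nu=2$, then $\kappa^\pm\ge-1$. So $\alpha_i\ge0$. By Lemma~\ref{lem:twist}(2), the twisting numbers of the two chosen strands have sum at most $0$ on each side. So $\alpha_1+\alpha_2\le4$, which is (c-1).

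Otherwise we may assume that $m=1$ and $\alpha_1\le\alpha_2$. Since $\kappa^\pm\ge-1$, we have $\alpha_1\ge-1$. If $\alpha_1\le1$, we are in (c-2). So let $\alpha_1,\alpha_2\ge2$. It suffices to find a cycle that has an odd seam and no special annulus.

If one boundary curve $c$ of an annulus in $H_-$ contains an odd seam, then so does the other curve $c'$. Indeed, suppose that $c'$ lies in $F_2$, say, and has $u$ strands. It spells $u$ letters $x$. The curve $c$ has an arc in $F_2$ parallel to $c'$. So it contains $u-1$ even seams at $A_2$ and two odd seams, and spells at least $u+1$ letters $x$. This is a contradiction.

A special annulus in $H_-$ has a strand with $\kappa^-=-1$ and $\nu\le1$. By \eqref{eq:main}, this strand has $\kappa^+\ge2$. So the next annulus is special too, and $l=1$. We are left with $m=l=1$, where $\Sigma$ consists of two pages of an open book with binding $C$.

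Among cycles with an odd seam, take one with the least total number of strands. All of its curves contain odd seams. Suppose that it has a special annulus. By symmetry, let this annulus lie in $H_-$, with its negative strands in $A_2$. We claim that on every curve of the cycle, the strands with an odd end satisfy
\[ \kappa^-=-1\ \text{in }A_2,\qquad \kappa^+=-1\ \text{in }A_1 .\]
The first condition holds on both curves of the special annulus. If it holds on a curve, then those strands have $\kappa^+\ge1$ by \eqref{eq:main}. By Lemma~\ref{lem:twist}, the second condition then holds on both curves of the adjacent annulus in $H_+$. The symmetric step also holds, so the claim propagates around the cycle.

Let $g$ rotate the open book by half a turn. It exchanges $H_-$ and $H_+$, and we choose its direction so that $\mu_1\cup g(\mu_1)$ bounds a vertical annulus in $H_-$. Then $g^{-1}$ takes our cycle to another cycle. The new curves cross $C$, so they contain odd seams.

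Let a curve $c$ of our cycle have $n_i$ strands in $A_i$, and $2w$ odd seams. The number of letters $y$ that it spells in $H_-$ is
\[(n_1-w)+2w+\textstyle\sum_{A_2}(1+\kappa^-).\]
This is its algebraic intersection with the vertical annulus, so it equals $n_1+i(c,g(\mu_1))$. Here we use that curves of a cycle cross each $\mu_i$ in one direction only. Hence
\[ i(c,g(\mu_1))=n_2+w+\textstyle\sum_{A_2}\kappa^-\le n_2, \]
since the $w$ strands of $A_2$ entered by odd seams have $\kappa^-=-1$. The inequality is strict for a curve of the special annulus. Symmetrically, $i(c,g(\mu_2))\le n_1$. So the new cycle has fewer strands, a contradiction.
\end{proof}

\section{Exceptional surgeries on chain links}\label{sec:chain}

Write $M_k^b(x_1,\dots,x_k)$ for surgery on the closed $k$-chain with twisting $b$. We normalize $b$ so that $M_4^b$ is the chain of Subsection~\ref{sub:even} and mirror image negates $b$. Blowing down a component with coefficient $e=\pm1$ subtracts $e$ from the coefficients of its two neighbors. It also changes $(k,b)$ into $(k-1,b+e/2)$, in agreement with \eqref{eq:flip}.

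In the notation of \cite{MPR}, $M_4=M_4^{-1}$, and $M_3=M_3^{-3/2}$ is the magic manifold. Further blow-downs give the Whitehead link $M_2^{-2}$ and the figure-eight knot $M_1^{-5/2}$. We quote two results. The signs in \cite{MP} are opposite to ours.

\begin{theorem}[{\cite[Theorems 1.1--1.3]{MP}}]\label{thm:MP}
A filling of $M_3$ is non-hyperbolic if and only if its coefficients include one of $0,1,2,3,\infty$, or one of the pairs $(-1,-1)$, $(4,\frac12)$, $(\frac32,\frac52)$, or one of the triples
\begin{gather*}
(5,5,\tfrac12),\ (4,4,\tfrac23),\ (4,\tfrac32,\tfrac32),\ (4,\tfrac13,-1),\ (\tfrac83,\tfrac32,\tfrac32),\ (\tfrac52,\tfrac52,\tfrac43),\ (\tfrac52,\tfrac53,\tfrac53),\ (\tfrac73,\tfrac73,\tfrac32),\\
(-1,-2,-j)\ \ (2\le j\le5),\quad (-1,-3,-3),\quad (-2,-2,-2).
\end{gather*}
\end{theorem}

\begin{theorem}[\cite{MPR}; see also \cite{Ma}]\label{thm:MPR}
The dihedral symmetries and the map
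\[\theta(x_1,x_2,x_3,x_4)=\bigl(2-x_1,\tfrac{x_2}{x_2-1},2-x_3,\tfrac{x_4}{x_4-1}\bigr)\]
preserve the homeomorphism type of a filling of $M_4$. A filling with a coefficient $0,1,2$ or $\infty$ is a graph manifold. Any other closed non-hyperbolic filling has a coefficient in $\{-1,\frac12,\frac32,3\}$, or is taken to $(-2,-2,-2,-2)$ by these maps.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y=L(\gamma_1,\gamma_2)$ be a complete exceptional surgery.

\smallskip
\emph{The case $d=3$.} Here $p/q=[2m+1,2l+1]=[2m,-1,2l]$ with $m,l\ne0,-1$, and
\[Y=M_4(\alpha_1,-1/m,\alpha_2,-1/l).\]
Put $n=l+1$. Completeness gives $\alpha_i\ne0,1,2$. Mirror image replaces $m,l,\alpha_i$ by $-1-m$, $-1-l$, $2-\alpha_i$.

Suppose that $m$ or $l$ is $1$ or $-2$. We may assume that $m=1$. Then $Y=M_3(\gamma_1-l,\gamma_2-l,-1/l)$. By completeness and Theorem~\ref{thm:MP}, either the first two coefficients form a listed pair, or all three form a listed triple. The pairs give the slopes
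\[(n-2,n-2),\qquad (n+3,n-\tfrac12),\qquad (n+\tfrac12,n+\tfrac32).\]
The triples with $l=1$ give $(-1,-j)$ for $1\le j\le4$, $(-2,-2)$ and $(5,\frac43)$ on $L_{[3,3]}$. The remaining triples give $(3,3)$ on $L_{[3,-3]}$ and $(1,-4)$ on $L_{[3,-5]}$. These two are mirror images of the case $n=-1$ in the second and third rows of Table~\ref{tab:old}.

Now suppose that $m,l\ne1,-2$. The images of $-2$ under the maps of Theorem~\ref{thm:MPR} lie in $\{-2,4,\frac23,\frac43\}$, which does not contain $-1/m$. So up to equivalence $\alpha_1=-1$ or $\frac12$.

If $\alpha_1=-1$, then $Y=M_3(1-\frac1m,\alpha_2,1-\frac1l)$. By Theorem~\ref{thm:MP}, either $\alpha_2=3$, or $\alpha_2=4$ and one of $m,l$ is $2$. If $\alpha_1=\frac12$, we rotate, apply $\theta$ and blow down to get $Y=M_3(3+\frac1m,\frac{\alpha_2}{\alpha_2-1},3+\frac1l)$. This forces $\alpha_2=\frac32$. All these surgeries are in Table~\ref{tab:old}.

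\smallskip
\emph{The case $d\ge4$.} We apply Theorem~\ref{thm:key}, in which (a) is not complete. Cases (b-1), (b-2) and (b-3) appear in the tables, by \eqref{eq:flip} and mirror image.

In (c-2) we have $Y=M_4^{-2}(\alpha_1,-1,\alpha_2,-1/l)$ with $\alpha_2\ge\alpha_1$.
\begin{itemize}
\item If $\alpha_1=1$, then $Y=M_3(-2,\alpha_2,-1-\frac1l)$. This is non-hyperbolic exactly for $\alpha_2\le3$.
\item If $\alpha_1=0$, then $Y=M_2^{-2}(\alpha_2,-1-\frac1l)=M_3(-1,\alpha_2-1,-2-\frac1l)$. This is non-hyperbolic exactly for $\alpha_2\le4$.
\item If $\alpha_1=-1$ and $|l|\ge2$, we are in (a).
\item If $\alpha_1=-1$ and $l=1$, then $L=L_{[3,2,3]}$ is the chain $M_2^{-3}$ and $\gamma_1=1$. So $Y$ is $(\gamma_2-4)$-surgery on the figure-eight knot. This is non-hyperbolic exactly for $0\le\gamma_2\le8$ \cite{Th}. The value $0$ is (a), the values $1,\dots,4$ are (b-2), and the others are in Table~\ref{tab:new}.
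\end{itemize}
The first two items fall under (c-1), which we treat last. If $\alpha_1+\alpha_2=4$, we are in (b-3). The pairs $(\alpha_1,\alpha_2)=(1,1),(1,2)$ give the row $L_{[2m+1,2,2l-1]}$ of Table~\ref{tab:old}, after replacing $l$ by $l-1$. If $\alpha_1=0$, completeness lets us assume that $m=1$. Then $\alpha_2=0$ is (b-1), and $\alpha_2=1,2,3$ give the second row of Table~\ref{tab:new}. This proves the first assertion.

\smallskip
\emph{The surgeries of Table~\ref{tab:new}.} We have just seen that the last two rows are exceptional. In the first row, $Y-C$ is a once-punctured torus bundle with trace of absolute value at most $2$. So $Y$ is a graph manifold.

It remains to prove completeness. A non-hyperbolic manifold with torus boundary has infinitely many non-hyperbolic fillings. This is clear if it is reducible or Seifert fibered, and follows from \cite[Theorem 2.0.1]{CGLS} if it is toroidal. On the other hand, our analysis of $d=4$ used completeness only to discard (a). It shows that each such link has only finitely many exceptional pairs in which neither slope is the one in (a). So that slope is the only exceptional slope on a single component. It equals $0$ for $L_{[2,b,2]}$, and $l-1$ for $L_{[3,2,2l-1]}$ with $l\ne2$. It does not occur in Table~\ref{tab:new}.
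\end{proof}

In both tables the parameters range over the integers for which the link is hyperbolic.

\begin{table}[htb]
\begin{tabular}{|l|l|}
\hline
Link & slopes\\ \hline
$L_{[3,3]}$ & $(-2,-2)$, $(5,\frac43)$, $(-1,-j)$ for $1\le j\le4$\\ \hline
$L_{[3,2n-1]}$ & $(n-2,n-2)$, $(n+3,n-\frac12)$\\ \hline
$L_{[5,2n-1]}$ & $(n,n+5)$\\ \hline
$L_{[2m+1,2n-1]}$ & $(m+n-2,m+n+2)$, $(m+n-\frac12,m+n+\frac12)$\\ \hline
$L_{[2,b,2l]}$ & $(l-1,l-1)$\\ \hline
$L_{[2,b,2]}$ & $(-2,-2)$\\ \hline
$L_{[2,2n+1,2]}$, $L_{[3,2,3]}$ & $(-1,-j)$ for $1\le j\le4$\\ \hline
$L_{[2m+1,2,2l-1]}$ & $(m+l,m+l)$, $(m+l,m+l+1)$\\ \hline
$L_{[2m+1,2n,2l-1]}$ & $(m+n+l-j,\,m+n+l+j)$ for $0\le j\le2$\\ \hline
\end{tabular}
\caption{Surgeries listed in \cite{IJM}}\label{tab:old}
\end{table}

\begin{table}[htb]
\begin{tabular}{|l|l|}
\hline
Link & slopes\\ \hline
$L_{[2,2n,2]}$, $|n|\ge2$ & $(-1,-1)$, $(-1,-2)$, $(-1,-3)$, $(-1,-4)$\\ \hline
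$L_{[3,2,2l-1]}$ & $(l,l+1)$, $(l,l+2)$, $(l,l+3)$\\ \hline
$L_{[3,2,3]}$ & $(1,5)$, $(1,6)$, $(1,7)$, $(1,8)$\\ \hline
\end{tabular}
\caption{Surgeries to be added}\label{tab:new}
\end{table}

\appendix
\section{Middle vertices and continued fractions}

Adding an integer to $p/q$, or reversing its expansion, does not change the link. Negating all terms gives the mirror image. Direct calculation shows that
\begin{equation}\label{eq:flip}
\begin{gathered}
{[2,b,c]}=1+[-2,b-1,c],\\
[a,-2,c]=[a+1,2,c+1],\qquad [a,-1,c]=[a+1,c+1].
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cf}]
After adding an integer, a geodesic gives $p/q=[c_1,c_2,c_3]$ with $|c_j|\ge2$ and middle vertex $1/c_1$. The number $|q|=|c_1c_2c_3-c_1-c_3|$ is even. So either $c_1,c_3$ are even, or they are odd and $c_2$ is even. If the middle vertex is unique, this gives (i) or (ii).

Let $v,v'$ be distinct middle vertices. If they are not adjacent, some edge separates them. There are two paths of length four from $v$ to $v'$, one through $1/0$ and one through $p/q$, and each has an interior vertex on that edge. These two vertices are at distances at most $1$ and at least $3$ from $1/0$, which is impossible.

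So $v$ and $v'$ are adjacent. Being at distance $2$ from $1/0$, they have the form $k+1/c$ and $k+1/(c+1)$. Thus exactly one has even denominator, and they have a common neighbor adjacent to $1/0$. Likewise they have a common neighbor adjacent to $p/q$. These two neighbors are the vertices opposite the edge $vv'$. Hence the geodesics through $v$ and $v'$ have middle terms $2$ and $-2$, in some order. The edge $vv'$ separates $1/0$ from $p/q$, so there is no third middle vertex. After a mirror image, the vertex with even denominator has middle term $-2$, and we obtain (iii).
\end{proof}

\end{document}
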